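\documentclass[11pt]{amsart}
\usepackage{amssymb, amsthm, geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Multiplicities of log canonical singularities]{An upper bound theorem for the multiplicity of log canonical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
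We determine how fast the multiplicity of an $n$-dimensional singularity of the minimal model program can grow with its embedding dimension $v$. The order of growth is $v^{\lfloor n/2\rfloor}$ for klt and for Cohen--Macaulay semi log canonical singularities, and $v^{\lfloor (n-1)/2\rfloor}$ for terminal, canonical and $\epsilon$-log canonical singularities. The previously known general bounds have order $v^{n-1}$ in the klt case and $v^n$ in the log canonical case.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
It is a classical problem to bound the multiplicity $e$ of a mild singularity in terms of its dimension $n$ and its embedding dimension $v$. For rational and minimally elliptic surface singularities this was done by Artin \cite{Art66} and Laufer \cite{Lau77}, and for Gorenstein canonical threefolds by Reid \cite{Rei80}. In arbitrary dimension, Huneke and Watanabe \cite{HW15} prove that $e\leq\binom{v-1}{n-1}$ for rational singularities and that $e\leq \binom vn$ for $F$-pure singularities. The second bound also holds for Du Bois singularities, by Shibata \cite{Shi17} in the Cohen--Macaulay case and by Park \cite{Par25} in general, and for these it is optimal. For Gorenstein $F$-pure rings, duality lowers the exponent of $v$ to $\lfloor n/2\rfloor$, see \cite{HW15}.

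The singularities of the minimal model program are only $\Q$-Gorenstein, of unbounded index, and to our knowledge the true order of growth was not known for them in any dimension $n\geq 3$. We determine it here. Throughout, we work over an algebraically closed field $\Bbbk$, of any characteristic unless stated otherwise. Semi log canonical (slc) varieties are allowed to be reducible.

\begin{theorem}\label{t-main}
Let $X$ be a Cohen--Macaulay slc variety of pure dimension $n\geq 2$, and let $x\in X$ be a closed point of embedding dimension $v$.
\begin{enumerate}
\item We have
\[
\mult_xX\leq \binom{v-k+1}{k}\quad\text{if } n=2k,\qquad
\mult_xX\leq 2\binom{v-k}{k}\quad\text{if } n=2k+1.
\]
\item If $\mld_x(X)\geq \epsilon$, where $0<\epsilon\leq 1$, then
\[
\mult_xX\leq \frac{2}{1+\epsilon}\binom{v-l}{l}\quad\text{if } n=2l+1,\qquad
\mult_xX\leq \frac{2}{\epsilon}\binom{v-l-1}{l}\quad\text{if } n=2l+2.
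\]
\end{enumerate}
\end{theorem}

For complex threefolds this says that $e\leq 2v-2$ at a klt point and $e\leq v-1$ at a canonical point, whatever the index. The bound in (1) is attained for $n=2$ and $n=3$, and its leading term in $v$ is optimal for every $n$ (Section \ref{s-ex}). Together with two families of toric examples, the theorem answers the question above.

\begin{corollary}\label{c-growth}
Fix $n\geq 2$ and assume that $\operatorname{char}\Bbbk=0$. For a class of singularities, let $M(v)$ be the largest multiplicity of an $n$-dimensional member of embedding dimension at most $v$. Then, up to positive constants independent of $v\gg0$,
\begin{enumerate}
\item $M(v)\asymp v^{\lfloor n/2\rfloor}$ for klt singularities, for Cohen--Macaulay log canonical singularities, and for Cohen--Macaulay slc singularities;
\item $M(v)\asymp v^{\lfloor (n-1)/2\rfloor}$ for terminal singularities, for canonical singularities, and for $\epsilon$-log canonical singularities with $0<\epsilon\leq 1$ fixed.
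\end{enumerate}
\end{corollary}

We do not find the optimal leading constants in the klt and terminal cases. The Cohen--Macaulay hypothesis cannot be removed from Theorem \ref{t-main} (Example \ref{ex-low}), and we leave the following open.

\begin{question}
Is the multiplicity of a normal log canonical singularity $O(v^{\lfloor n/2\rfloor})$ even when it is not Cohen--Macaulay?
\end{question}

For related bounds on the multiplicity of log canonical centres, see \cite{Hel97}.

\subsection{Sketch of the proof}\label{ss-sketch}
The proof estimates the first Hilbert coefficient from both sides. We begin with the notation. Let $X$ be slc of pure dimension $n\geq 2$, let $\nu:X^\nu\to X$ be the normalization, and let $D\subset X^\nu$ be the conductor divisor. Thus $X$ has only nodes in codimension one and $(X^\nu,D)$ is log canonical (see \cite[Chapter 5]{Kol13}). For a prime divisor $E$ over $X^\nu$, we write $A(E)\geq 0$ for its log discrepancy with respect to $(X^\nu,D)$. Let $(R,\m)$ be the local ring at a closed point $x$, and let $I\subset R$ be an $\m$-primary ideal. We put
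\[
\mld_x(X)=\inf_E A(E),\qquad \lct(I)=\inf_E\frac{A(E)}{\ord_E(I)},
\]
where $E$ runs over the divisors whose image in $X$ is $x$. The multiplicity $e(I)$ and the first Hilbert coefficient $e_1(I)$ are defined by
\begin{equation}\label{e-hilb}
\begin{split}
\ell(R/I^s)&=e(I)\binom{s+n-1}{n}-e_1(I)\binom{s+n-2}{n-1}+O(s^{n-2})\\
&=e(I)\frac{s^n}{n!}+\bigl((n-1)e(I)-2e_1(I)\bigr)\frac{s^{n-1}}{2(n-1)!}+O(s^{n-2}).
\end{split}
\end{equation}
The upper estimate is the following.

\begin{proposition}\label{p-e1}
Let $a=\max\bigl\{\lct(I),\ \min\{\mld_x(X),1\}\bigr\}$. Then
\[
e_1(I)\leq\frac{n-a}{2}\,e(I).
\]
\end{proposition}

For regular rings, the inequality $e_1(I)\leq\frac{n-1}2e(I)$ is due to Polini, Ulrich and Vasconcelos \cite{PUV05}. We show in Proposition \ref{p-converse} that, for a klt point in characteristic zero, it holds for all $I$ exactly when $\mld_x(X)\geq 1$. Proposition \ref{p-e1} is obtained from Riemann--Roch on the normalized blow-up of $I$. Morales \cite{Mor84} computed Hilbert coefficients in this way, and Odaka \cite{Oda13} used the appearance of discrepancies in the second coefficient to study K-stability.

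Suppose now that $R$ is Cohen--Macaulay, and let $J$ be generated by $n$ general elements of $\m$. The Hilbert function $h_0,h_1,\ldots$ of the Artinian ring $R/J$ satisfies
\[
\sum_ih_i=e(\m),\qquad \sum_i i\,h_i\leq e_1(\m),
\]
and $h_i$ is at most the number of monomials of degree $i$ in $v-n$ variables. In Stanley's proof of the upper bound theorem for simplicial spheres \cite{Sta75}, the corresponding sequence is symmetric about $n/2$, so that its first half controls the sum. Without the Gorenstein condition there is no such symmetry. However, Proposition \ref{p-e1} shows that the \emph{mean} of $i$, weighted by $h_i$, is at most $(n-a)/2$. A definite proportion of $\sum h_i$ therefore lies in degrees at most $\lfloor (n-a)/2\rfloor$, and counting monomials in these degrees gives the theorem.

\vskip.3cm
\noindent{\bf AI statement.} This paper, including its proofs, was written by an AI system.

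\section{Discrepancies and Hilbert coefficients}
We keep the notation of Subsection \ref{ss-sketch}. In this section $X$ need not be Cohen--Macaulay. We use two standard facts, valid in every characteristic.

The first is asymptotic Riemann--Roch \cite[Theorem A.1]{BHJ17}. If $Y$ is a normal projective variety of dimension $n$ and $L$ is a Cartier divisor, then
\begin{equation}\label{e-rr}
\chi(Y,\OO_Y(sL))=(L^n)\frac{s^n}{n!}-(K_Y\cdot L^{n-1})\frac{s^{n-1}}{2(n-1)!}+O(s^{n-2}).
\end{equation}
The second is the intersection formula for multiplicities \cite[Section 4.3]{Ful98}. Let $V$ be reduced of pure dimension $d\geq1$, and let $\mathcal I\subset\OO_V$ be an ideal with finite cosupport. If $V'\to V$ is proper and birational and $\mathcal I\OO_{V'}=\OO_{V'}(-F)$ is invertible, then
\begin{equation}\label{e-ram}
\sum_{p\in V}e(\mathcal I_p)=-\bigl((-F)^d\bigr).
\end{equation}

Let $E_1,\ldots,E_q$ be the exceptional divisors of the normalized blow-up of $I\OO_{X^\nu}$. On this blow-up the ideal becomes $\OO(-F)$, where $F=\sum m_jE_j$ and $m_j=\ord_{E_j}(I)\geq1$. Each $E_j$ is projective and $-F|_{E_j}$ is ample, so
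\[
d_j:=\bigl(E_j\cdot(-F)^{n-1}\bigr)>0.
\]

\begin{lemma}\label{l-rr}
We have $e(I)=\sum_j m_jd_j$ and
\[
(n-1)e(I)-2e_1(I)\geq\sum_j\bigl(A(E_j)-1\bigr)d_j.
\]
Equality holds if $X$ is normal and every power of $I$ is integrally closed.
\end{lemma}

\begin{proof}
The formula for $e(I)$ is \eqref{e-ram}. For the inequality we may assume that $X$ is affine. Choose a normal projective compactification $\overline X$ of $X^\nu$. It may be disconnected, in which case we apply \eqref{e-rr} to each component. Extend $I\OO_{X^\nu}$ by the unit ideal outside the finite set $\nu^{-1}(x)$, and let $\pi:Y\to\overline X$ be its normalized blow-up. Let $D_Y$ be the strict transform of the closure $\overline D$ of $D$, and put
\[
\delta:=-\bigl(D_Y\cdot(-F)^{n-1}\bigr).
\]
By \eqref{e-ram}, $\delta$ is the $(n-1)$-dimensional multiplicity of $I$ on the $R$-module $(\nu_*\OO_D)_x$.

\smallskip
\noindent{\bf Step 1.} We compute $(K_Y\cdot(-F)^{n-1})$. For some $r>0$ the divisor $r(K_{\overline X}+\overline D)$ is Cartier near $\nu^{-1}(x)$. Hence it is linearly equivalent to a Weil divisor $G$ whose support misses this finite set. If $G_Y$ is the strict transform of $G$, then by the definition of log discrepancies
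\[
r(K_Y+D_Y)\sim G_Y+r\sum_j\bigl(A(E_j)-1\bigr)E_j.
\]
Since $G_Y$ is disjoint from $F$ and $n\geq2$, we have $(G_Y\cdot(-F)^{n-1})=0$. Thus
\[
\bigl(K_Y\cdot(-F)^{n-1}\bigr)=\sum_j\bigl(A(E_j)-1\bigr)d_j+\delta.
\]

\smallskip
\noindent{\bf Step 2.} Let $\mathcal J_s=\pi_*\OO_Y(-sF)\subset\OO_{\overline X}$. This ideal is cosupported on $\nu^{-1}(x)$. As $-F$ is $\pi$-ample, the higher direct images of $\OO_Y(-sF)$ vanish for $s\gg0$, and then
\[
\ell(\OO_{\overline X}/\mathcal J_s)=\chi(\overline X,\OO_{\overline X})-\chi(Y,\OO_Y(-sF)).
\]
By \eqref{e-rr} and Step 1,
\begin{equation}\label{e-normal}
\ell(\OO_{\overline X}/\mathcal J_s)=e(I)\frac{s^n}{n!}+\Bigl(\sum_j\bigl(A(E_j)-1\bigr)d_j+\delta\Bigr)\frac{s^{n-1}}{2(n-1)!}+O(s^{n-2}).
\end{equation}
If $X$ is normal, then $\delta=0$ and the stalk of $\mathcal J_s$ at $x$ is the integral closure of $I^s$. Comparison with \eqref{e-hilb} proves the last assertion of the lemma.

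\smallskip
\noindent{\bf Step 3.} Let $R^\nu$ be the normalization of $R$, let $J_s\subset R^\nu$ be the ideal induced by $\mathcal J_s$, and let $Q=R^\nu/R$. Then $\dim Q\leq n-1$. If $\mathfrak p$ is a height one prime in the support of $Q$, then $R_{\mathfrak p}$ is a node. So $Q_{\mathfrak p}$ has length $1$ and $(\nu_*\OO_D)_{\mathfrak p}$ has length $2$ over $R_{\mathfrak p}$. At all other height one primes both modules vanish. The associativity formula for multiplicities gives
\[
\ell(Q/I^sQ)=\frac\delta2\cdot\frac{s^{n-1}}{(n-1)!}+O(s^{n-2}).
\]
Since $I^sR^\nu\subset J_s$, we have
\[
\ell(R/I^s)\geq\ell\bigl(R/(R\cap J_s)\bigr)=\ell(R^\nu/J_s)-\ell\bigl(R^\nu/(R+J_s)\bigr)\geq\ell(R^\nu/J_s)-\ell(Q/I^sQ).
\]
When we substitute \eqref{e-normal}, the terms containing $\delta$ cancel, and we find
\[
\ell(R/I^s)\geq e(I)\frac{s^n}{n!}+\sum_j\bigl(A(E_j)-1\bigr)d_j\,\frac{s^{n-1}}{2(n-1)!}+O(s^{n-2}).
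\]
The leading term is the same as in \eqref{e-hilb}, so the inequality follows by comparing the coefficients of $s^{n-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-e1}]
Adding $e(I)=\sum m_jd_j$ to the inequality of Lemma \ref{l-rr} gives
\[
n\,e(I)-2e_1(I)\geq\sum_j\bigl(A(E_j)+m_j-1\bigr)d_j.
\]
It is therefore enough to check that $A(E_j)+m_j-1\geq am_j$ for every $j$. If $a=\lct(I)$, then $A(E_j)\geq am_j$ and $m_j-1\geq0$. If $a=\min\{\mld_x(X),1\}$, then $A(E_j)\geq a$ and $m_j-1\geq a(m_j-1)$.
\end{proof}

The next result is not needed for Theorem \ref{t-main}. It shows that the case $a=1$ of Proposition \ref{p-e1} has a converse.

\begin{proposition}\label{p-converse}
Assume that $\operatorname{char}\Bbbk=0$ and that $X$ is klt. Then $\mld_x(X)\geq1$ if and only if $2e_1(I)\leq(n-1)e(I)$ for every $\m$-primary ideal $I$, and $\mld_x(X)>1$ if and only if all of these inequalities are strict.
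\end{proposition}

\begin{proof}
Lemma \ref{l-rr} gives the two ``only if'' statements. For the converses, assume that $\mld_x(X)\leq1$, and let $E$ be a divisor with centre $x$ and $A(E)=\mld_x(X)$. It suffices to find $I$ such that $(n-1)e(I)-2e_1(I)$ is a positive multiple of $A(E)-1$.

We may assume that $X$ is affine. By \cite[Corollary 1.4.3]{BCHM10}, a divisor of log discrepancy at most $1$ over a klt variety can be extracted: there is a projective birational morphism $\mu:Y'\to X$ from a $\Q$-factorial variety whose only exceptional divisor is $E$. The pair $(Y',(1-A(E))E)$ is klt and crepant over $X$. Choose a nonzero regular function $f$ vanishing at $x$, and put $G=\operatorname{div}_{Y'}(f)-E\geq0$. For a small rational $\eta>0$, the pair $(Y',(1-A(E))E+\eta G)$ is klt and
\[
K_{Y'}+(1-A(E))E+\eta G\sim_{\Q,X}-\eta E.
\]
This divisor is big over $X$, since $\mu$ is birational. By \cite[Theorem 1.2]{BCHM10} the pair has a log canonical model $Y$ over $X$. In other words, if
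\[
\mathfrak a_s=\mu_*\OO_{Y'}(-sE)=\{g\in\OO_X:\ord_E(g)\geq s\},
\]
then $\bigoplus_s\mathfrak a_s$ is finitely generated, and $Y=\operatorname{Proj}_X\bigoplus_s\mathfrak a_s$ is a birational contraction of $Y'$.

Choose $m$ such that $\mathfrak a_{ms}=\mathfrak a_m^s$ for all $s$, and let $I=\mathfrak a_m$. The powers of $I$ are valuation ideals, so they are integrally closed, and $Y$ is the blow-up of $I$. It has at least one exceptional divisor, and $E$ is the only possible one. The equality case of Lemma \ref{l-rr} now gives $(n-1)e(I)-2e_1(I)=(A(E)-1)d_1$ with $d_1>0$.
\end{proof}

\section{Artinian reductions}
In this section $(R,\m)$ is any Cohen--Macaulay local $\Bbbk$-algebra with residue field $\Bbbk$, of dimension $n\geq2$ and embedding dimension $v$. We write $e=e(\m)$, $e_1=e_1(\m)$ and $c=v-n$.

Let $u_1,\ldots,u_n$ be general linear combinations of a minimal set of generators of $\m$. They are linearly independent in $\m/\m^2$ and generate a reduction $J$ of $\m$. Put
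\[
h_i=\dim_\Bbbk\,(\m^i+J)/(\m^{i+1}+J).
\]
Since $R$ is Cohen--Macaulay,
\begin{equation}\label{e-sum}
\sum_ih_i=\ell(R/J)=e(J)=e.
\end{equation}
The second inequality below is a case of a theorem of Huckaba and Marley \cite{HM97}. We include the short argument.

\begin{lemma}\label{l-lower}
We have $\ell(R/\m^s)\leq e\binom{s+n-1}{n}$ for all $s\geq1$, and $e_1\geq\sum_i i\,h_i$.
\end{lemma}

\begin{proof}
For each $i$ choose elements $b_{i,1},\ldots,b_{i,h_i}\in\m^i$ which lift a basis of $(\m^i+J)/(\m^{i+1}+J)$. Together they span $R/J$. The $R/J$-module $J^t/J^{t+1}$ is generated by the monomials $u^\alpha$ with $|\alpha|=t$, so the products $u^\alpha b_{i,p}$ span $R/J^s$ over $\Bbbk$. They therefore span the quotient $R/\m^s$, in which the products with $|\alpha|+i\geq s$ are zero. Counting the remaining ones, we get
\[
\ell(R/\m^s)\leq\sum_{i<s}h_i\binom{s-i+n-1}{n}.
\]
With \eqref{e-sum}, this proves the first inequality. For $s\gg0$ the right-hand side equals
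\[
e\binom{s+n-1}{n}-\Bigl(\sum_i i\,h_i\Bigr)\frac{s^{n-1}}{(n-1)!}+O(s^{n-2}),
\]
and comparison with \eqref{e-hilb} proves the second.
\end{proof}

\begin{proposition}\label{p-count}
For every integer $k\geq0$ we have
\[
(k+1)e-e_1\leq\binom{c+k+1}{k}.
\]
\end{proposition}

\begin{proof}
The ring $R/J$ has embedding dimension $c$. Hence $h_i\leq N_i$, where $N_i$ is the number of monomials of degree $i$ in $c$ variables, that is, $\sum_iN_it^i=(1-t)^{-c}$. By \eqref{e-sum} and Lemma \ref{l-lower},
\[
(k+1)e-e_1\leq\sum_{i\geq0}(k+1-i)h_i\leq\sum_{i=0}^{k}(k+1-i)h_i\leq\sum_{i=0}^k(k+1-i)N_i.
\]
The last sum is the coefficient of $t^k$ in $(1-t)^{-2}(1-t)^{-c}$, which is $\binom{c+k+1}{k}$.
\end{proof}

\section{Singularities of large multiplicity}\label{s-ex}
We first examine the constants in Theorem \ref{t-main}(1).

\begin{example}\label{ex-low}
Let $\Bbbk=\mathbb C$. Let $S$ be a smooth projective variety with $K_S\sim_\Q0$, and let $H$ be so ample that $\bigoplus_mH^0(S,mH)$ is generated in degree one. The cone over $(S,H)$ is normal and log canonical, with $v=h^0(S,H)$ and $e=H^{\dim S}$. It is Cohen--Macaulay if and only if $H^i(S,\OO_S)=0$ for $0<i<\dim S$ (see \cite[Section 3.1]{Kol13}).

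If $S$ is an elliptic curve, then $e=v$. If $S$ is an Enriques surface, then $v=1+H^2/2$, so $e=2v-2$. Thus Theorem \ref{t-main}(1) is an equality for these cones. If $S$ is an abelian surface, then the cone is not Cohen--Macaulay and $e=2v$, so the bound fails.
\end{example}

\begin{example}\label{ex-cyclic}
Let $X\subset\A^v$ be the Stanley--Reisner scheme of the boundary of the cyclic $n$-polytope with $v$ vertices. It is a Gorenstein union of coordinate $n$-planes, one for each facet (see \cite[Chapter II]{Sta96}). Every ridge lies in exactly two facets. So $X$ is nodal in codimension one, and $(X^\nu,D)$ is a disjoint union of copies of $\A^n$ with its coordinate hyperplanes. Hence $X$ is slc. At the origin the embedding dimension is $v$, and the multiplicity is the number of facets, namely
\[
\binom{v-k}{k}+\binom{v-k-1}{k-1}\quad\text{if }n=2k,\qquad 2\binom{v-k-1}{k}\quad\text{if }n=2k+1.
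\]
The ratio of this number to the bound of Theorem \ref{t-main}(1) tends to $1$ as $v\to\infty$.
\end{example}

The lower bounds in Corollary \ref{c-growth} come from the next two lemmas.

\begin{lemma}\label{l-klt}
Let $n\geq 2$ and $k=\lfloor n/2\rfloor$. For every $r\geq2$ there is an $n$-dimensional toric klt singularity of embedding dimension at most $k(r+1)+1$ and multiplicity $r^k$.
\end{lemma}

\begin{proof}
Let $S_r\subset\A^{r+1}$ be the cone over the rational normal curve of degree $r$. The product $S_r^{\,k}\times\A^{n-2k}$ is a simplicial affine toric variety, so it is klt. Its coordinate ring is generated in degree one, and it has degree $r^k$.
\end{proof}

\begin{lemma}\label{l-terminal}
Let $n\geq3$ and $l=\lfloor(n-1)/2\rfloor$. For every $r\geq2$ there is an $n$-dimensional toric terminal singularity of embedding dimension at most $l(r+3)+2$ and multiplicity at least $(r+1)^l/\binom{l+n}{n}$.
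\end{lemma}

\begin{proof}
The example is a fibre product of $l$ copies of $\frac1r(1,-1,1)$ over a line, which we describe by its cone. Use coordinates $(\tau,\alpha_1,\ldots,\alpha_l,\gamma_1,\ldots,\gamma_l)$ on $\mathbb R^{2l+1}$, and set
\[
N=\Bigl\{\tau\in\Z,\ \alpha_j\in\tfrac1r\Z,\ \alpha_j-\gamma_j\in\Z\Bigr\},\qquad
\sigma=\{0\leq\alpha_j\leq\tau,\ \gamma_j\geq0\}.
\]
Let $T$ be the affine toric variety of $(N,\sigma)$, and let $X=T\times\A^{n-2l-1}$.

\smallskip
\noindent{\bf Step 1.} We show that $X$ is terminal. The rays of $\sigma$ are spanned by the points with $\tau=1$, $\alpha\in\{0,1\}^l$, $\gamma=0$, and by the unit vectors in the directions $\gamma_j$. The linear function $\psi=\tau+\sum_j\gamma_j$ equals $1$ on all of these points. Let $p\in N\cap\sigma$ be nonzero with $\psi(p)\leq1$. If $\tau=0$, then $\alpha=0$, so $\gamma$ is integral and $p$ is one of the unit vectors. If $\tau=1$, then $\gamma=0$, so $\alpha$ is integral and $\alpha\in\{0,1\}^l$. Thus the listed points are the primitive generators of the rays, and they are the only nonzero lattice points of $\sigma$ with $\psi\leq1$. Hence $T$ is $\Q$-Gorenstein and terminal, and so is $X$.

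\smallskip
\noindent{\bf Step 2.} We bound the embedding dimension. Let $t,x_j,z_j$ be the monomials dual to $\tau,\alpha_j,\gamma_j$, and put $y_j=t/x_j$. A Laurent monomial $t^a\prod_jx_j^{b_j}z_j^{c_j}$ lies in $\Bbbk[T]$ exactly when
\[
c_j\geq0,\qquad a\geq\sum_{b_j<0}|b_j|,\qquad b_j+c_j\equiv0\pmod r.
\]
Such a monomial is a nonnegative power of $t$ times a product, over $j$, of factors $x_j^bz_j^c$ with $r\mid b+c$ or $y_j^bz_j^c$ with $r\mid c-b$, where $b,c\geq0$. It follows that $\Bbbk[T]$ is generated by the $l(r+3)+1$ monomials
\[
t,\qquad y_jz_j,\qquad y_j^r,\qquad x_j^iz_j^{r-i}\qquad(1\leq j\leq l,\ 0\leq i\leq r).
\]
Passing from $T$ to $X$ adds at most one generator.

\smallskip
\noindent{\bf Step 3.} Setting $t=y_1=\cdots=y_l=0$ defines a surjection from $\Bbbk[T]$ onto the coordinate ring of $S_r^{\,l}$. Grade the latter ring by giving each $x_j^iz_j^{r-i}$ degree one. The $(r+1)^l$ monomials $\prod_jx_j^{i_j}z_j^{r-i_j}$ are linearly independent elements of degree $l$. If $(R,\m)$ is the local ring of $X$ at the torus fixed point, we conclude that $\ell(R/\m^{l+1})\geq(r+1)^l$. Toric varieties are Cohen--Macaulay, so Lemma \ref{l-lower} gives $(r+1)^l\leq e(\m)\binom{l+n}{n}$.
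\end{proof}

\section{Proof of the main result}
We prove a more general statement, which also takes the log canonical threshold of the maximal ideal into account.

\begin{theorem}\label{t-general}
Let $x\in X$ be as in Theorem \ref{t-main}, and let $a$ be a real number with
\[
0\leq a\leq\max\bigl\{\lct(\m),\ \min\{\mld_x(X),1\}\bigr\}.
\]
Then for every integer $k\geq0$ with $2k+2-n+a>0$ we have
\[
\mult_xX\leq\frac{2}{2k+2-n+a}\binom{v-n+k+1}{k}.
\]
\end{theorem}

\begin{proof}
Put $e=e(\m)=\mult_xX$. By Proposition \ref{p-e1} we have $e_1(\m)\leq\frac{n-a}{2}e$. Combining this with Proposition \ref{p-count}, we obtain
\[
\frac{2k+2-n+a}{2}\,e\leq(k+1)e-e_1(\m)\leq\binom{v-n+k+1}{k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
For (1), apply Theorem \ref{t-general} with $a=0$ and $k=\lfloor n/2\rfloor$. The denominator $2k+2-n$ is $2$ if $n$ is even and $1$ if $n$ is odd. For (2), apply it with $a=\epsilon$ and $k=l$. The denominator is then $1+\epsilon$ if $n=2l+1$ and $\epsilon$ if $n=2l+2$.
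\end{proof}

\begin{proof}[Proof of Corollary \ref{c-growth}]
In characteristic zero, klt singularities are rational and hence Cohen--Macaulay \cite[Theorem 5.22]{KM98}. So Theorem \ref{t-main} applies to every class in the statement and gives the upper bounds. Here we use that $\mld_x(X)\geq\epsilon$ at an $\epsilon$-log canonical point, and that $\mld_x(X)\geq1$ at a canonical point.

The classes in (1) contain all klt singularities, and the classes in (2) contain all terminal singularities. Given $v\gg0$, apply Lemma \ref{l-klt}, respectively Lemma \ref{l-terminal}, with the largest $r$ for which the stated bound on the embedding dimension is at most $v$. This $r$ grows linearly with $v$, which gives the lower bounds. In the remaining case, $n=2$ in (2), the exponent is $0$ and the lower bound is trivial.
\end{proof}

\end{document}
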